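\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Saturation and cancellation of dipolar relaxation in 1D quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study magnetic atoms in the highest Zeeman state, confined in a harmonic tube. For a circular tube, a magnetic field along its axis, and a Larmor frequency below the trap frequency, we prove that the axial and interaction energies together never exceed the initial motional energy, for any atom number and to all orders in the interactions. For weak dipoles with a hard core, we bound the depolarization at all times by a term of second order in the dipolar coupling plus a thermally activated term. For an array of tubes, a Golden Rule calculation gives the residual rate below threshold, which falls exponentially with the lattice period. It also reveals a field at which the rate within a tube vanishes without cylindrical symmetry.

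\end{abstract}


\maketitle

Gases of highly magnetic atoms combine a large spin with long range interactions, which makes them attractive for quantum magnetism \cite{review}. Their use is limited by dipolar relaxation, in which dipole-dipole interactions (DDIs) turn Zeeman energy into motion. The rate of this process has been lowered by interference in the collision wave function \cite{control,lecomte}, by Fermi statistics \cite{burdick}, and by dipolar repulsion in thin layers \cite{barral}. It can also be tuned off resonance by freezing all motion in a 3D lattice \cite{depaz}. For atoms that remain free to move, the strongest suppression known to us is that of Pasquiou \textit{et al.} \cite{source}. They held chromium in the highest Zeeman state for 100 ms in the tubes of a 2D lattice, with a Larmor frequency $\omega_0$ below the transverse trap frequency $\omega_L$. The rate parameter was $\beta=(5\pm1.5)\times10^{-22}$ m$^3$ s$^{-1}$, about a thousand times less than in 3D.

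The explanation given in \cite{source} is a selection rule. As in the Einstein-de Haas effect \cite{edh,edhexp}, each lost unit of spin must reappear as a unit of rotation, which costs more energy than the spin flip supplies. The threshold was later reproduced by mean-field simulations over 30 ms \cite{swislocki}. The selection rule concerns two slow atoms in one tube. It does not tell whether a gas of many atoms eventually relaxes through rare or collective events, and it gives no value for the residual rate. Here we address both questions. In an ideal tube we prove bounds on the depolarization which hold for an infinite time and for any atom number. We then calculate the residual rate due to neighboring tubes, to a tilted field and to elliptical sites. This yields settings where the first order rate is four orders of magnitude below the measured one, and a new zero of the rate for a field perpendicular to the tube.

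We consider $N$ identical bosons or fermions of mass $m$ and spin $S$ in the potential $m\omega_L^2\rho^2/2+U(z)$, where $\rho^2=x^2+y^2$ and $U\geq0$ is a box or a harmonic well. The field $B$ is along $z$, and $\omega_0=g_J\mu_BB/\hbar>0$. Two atoms separated by $\vec r=r\vec u_r$ interact through a short range potential $v(r)$, which may depend on their total spin, and through
\begin{equation}
V_{dd}=d^2\,\frac{\vec s_1\cdot\vec s_2-3(\vec s_1\cdot\vec u_r)(\vec s_2\cdot\vec u_r)}{r^3},
\label{vdd}
\end{equation}
with $d^2=\mu_0(g_J\mu_B)^2/4\pi$. All transverse levels and all Zeeman states are kept.

Let $N_\pm$ count the transverse quanta of each circular polarization, so that the orbital angular momentum along $z$ is $L=N_+-N_-$. Let $M=\sum_i(S-s_i^z)$ count the spin flips. Up to a constant per atom, the Hamiltonian is
\begin{equation}
H=\hbar\omega_L(N_++N_-)-\hbar\omega_0M+H_\parallel ,
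\end{equation}
where $H_\parallel$ is the sum of the axial kinetic energy, the axial trap energy and all interactions. The total angular momentum $NS+L-M$ is conserved. Therefore, for every $\Omega$, so is the energy in the frame rotating at frequency $\Omega$:
\begin{align}
H_\Omega&=H-\hbar\Omega(L-M)\nonumber\\
&=\hbar(\omega_L-\Omega)N_++\hbar(\omega_L+\Omega)N_-\nonumber\\
&\quad+\hbar(\Omega-\omega_0)M+H_\parallel .
\label{rot}
\end{align}
Below threshold we can choose $\omega_0<\Omega\leq\omega_L$. No coefficient in Eq.~(\ref{rot}) is then negative, and $m_S=S$ is the \textit{lowest} Zeeman state of $H_\Omega$. The use of angular momentum to obtain bounds for all times goes back to the confinement theorem for non-neutral plasmas \cite{oneil}. The link between dipolar spin flips and rotating frames was used in \cite{peter} to prepare quantum Hall states.

Our first result follows from $\Omega=\omega_L$. Take any initial state with $\langle L\rangle_0=0$, and call $e_0$ its motional energy per atom, defined by $Ne_0=\langle H+\hbar\omega_0M\rangle_0$. With $\delta=\omega_L-\omega_0>0$, we have at every time $t$
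\begin{equation}
\langle H_\parallel\rangle_t+2\hbar\omega_L\langle N_-\rangle_t+\hbar\delta\left(\langle M\rangle_t-\langle M\rangle_0\right)=Ne_0 .
\label{balance}
\end{equation}
For a gas prepared in $m_S=S$, this gives $\langle H_\parallel\rangle_t\leq Ne_0$. None of the stored Zeeman energy, $2S\hbar\omega_0$ per atom, ever reaches $H_\parallel$. On the contrary, each flip must be paid for with an energy $\hbar\delta$.

This holds for any interaction strength and for realistic molecular potentials. For instance, let any number of polarized atoms in the transverse ground state collide in an infinite tube, with total kinetic energy $E$. If they emerge unbound, $H_\parallel\geq0$ after the collision, and conservation of $H_{\omega_L}$ requires $M\leq E/\hbar\delta$. For $E<\hbar\delta$, every such relaxation channel is exactly closed.

Equation (\ref{balance}) also applies to spin mixtures. Let $-Ne_b$ be the lowest eigenvalue of $H_\parallel+2\hbar\omega_LN_-$, so that $e_b$ measures the binding energy per atom which the interactions can supply. Then
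\begin{equation}
\left|\langle M\rangle_t-\langle M\rangle_0\right|\leq N\,\frac{e_0+e_b}{\hbar\delta}.
\label{mixture}
\end{equation}
An increase of $M$ is bounded directly by Eq.~(\ref{balance}). A decrease is bounded in the same way from $\Omega=-\omega_L$, with $\omega_L+\omega_0$ in place of $\delta$. The constant $e_b$ is the same, because time reversal exchanges $N_+$ and $N_-$ and leaves $H_\parallel$ unchanged.

The bound (\ref{mixture}) allows the whole energy of the gas to be spent on spin flips. Our main result shows that for weak dipoles far less is spent. We now assume that $v$ has a hard core of diameter $r_c$ and is non-negative outside it in every spin channel, and we define
\begin{equation}
\Lambda=16\,S(S+1)\,d^2/r_c^3 .
\end{equation}
Choose a temperature $T$, a chemical potential $\mu$ and a frequency $\Omega<\omega_L$ such that
\begin{equation}
\Delta\equiv\hbar(\Omega-\omega_0)-\max(\mu,0)>0 .
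\end{equation}
Let $H_P$ be the one-component Hamiltonian obtained from $H_\Omega$ by projecting all spins on $m_S=S$, and let $G_P$ be its grand potential at $(\mu,T)$. An initial density matrix $\varrho$ has the excess free energy
\begin{equation}
{\cal F}={\rm Tr}\,\varrho\left(H_\Omega-\mu N+k_BT\ln\varrho\right)-G_P .
\label{excess}
\end{equation}
We prove below that, under the exact evolution and at all times,
\begin{equation}
\langle M\rangle_t\leq\frac{16\Lambda^2}{\Delta^2}\langle N\rangle+\frac{\zeta\,k_BT}{\Delta\sinh^2(\Delta/4k_BT)}+\frac{4{\cal F}}{\Delta}.
\label{main}
\end{equation}
Here $\zeta=\sum_\alpha e^{-E_\alpha/k_BT}$, where $E_\alpha\geq0$ are the orbital energies of one atom in the rotating frame. The result also holds at $T=0$, without the second term.

If the gas starts in the equilibrium state of $H_P$, then ${\cal F}=0$. The number of flips per atom is then bounded forever by a term of order $d^4$ plus a term of order $e^{-\Delta/2k_BT}$. In a box $\zeta$ is proportional to the length, so the bound per atom does not deteriorate for long tubes at fixed density. General theorems for lattice spins in a strong field protect the magnetization only for a long but finite time \cite{abanin}.

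At $T=0$, this initial state is the polarized ground state \textit{at rest}, as long as $\Omega$ is below the critical frequency $\Omega_c$ at which the one-component gas starts to rotate. A gas at rest with $\mu>0$ is thus protected for $\hbar\omega_0<\hbar\Omega_c-\mu$: the stability of the inverted spins follows from the Landau criterion for rotation. For weakly interacting bosons, mean-field theory places $\Omega_c$ below $\omega_L$ by an amount of order $\mu/\hbar$ \cite{butts}. The proof of Eq.~(\ref{main}) does not use this estimate.

To prove Eq.~(\ref{main}), we first bound the DDI uniformly in $N$. We write its total as $W=\frac12\sum_{ij}\vec s_i\cdot C_{ij}\vec s_j$, where the $3\times3$ blocks $C_{ij}$ are read from Eq.~(\ref{vdd}) and $C_{ii}=0$. At fixed positions, $C$ is a real symmetric $3N\times3N$ matrix. Following Onsager \cite{onsager}, we center on each atom a uniformly magnetized ball of diameter $r_c$, with an arbitrary real moment $\vec w_i$. The balls do not overlap, so they interact as point dipoles. Their magnetostatic energy, including the self-energies, is
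\begin{multline}
\frac12\sum_{ij}\vec w_i\cdot C_{ij}\vec w_j+\frac{4d^2}{r_c^3}\sum_iw_i^2\\
=2\pi d^2\int\frac{d^3\kappa}{(2\pi)^3}\frac{|\vec\kappa\cdot\vec w(\vec\kappa)|^2}{\kappa^2},
\end{multline}
where $\vec w(\vec\kappa)$ is the Fourier transform of the magnetization. By Parseval's identity, the right side lies between $0$ and $12d^2\sum_iw_i^2/r_c^3$. Hence
\begin{equation}
-8d^2/r_c^3\leq C\leq16d^2/r_c^3 .
\label{norm}
\end{equation}
Diagonalizing the non-negative matrix $C+8d^2/r_c^3$ expresses $W+N\Lambda/4$ as a sum of squares of Hermitian operators. Thus $W\geq-N\Lambda/4$, and $e_b\leq\Lambda/4$ for all $N$. It also follows that $G_P$ is finite, since $H_\Omega$ is confining for $\Omega<\omega_L$ and the cores prevent arbitrarily many atoms from gathering at low trap energy.

We next isolate the part of $W$ which involves flipped atoms. Let $P_i$ project atom $i$ on $m_S=S$, and let $Q_i=1-P_i$. We set $\vec p_i=P_i\vec s_iP_i$ and $W_P=\frac12\sum_{ij}\vec p_i\cdot C_{ij}\vec p_j$, which is the DDI among unflipped atoms. As $C$ is symmetric and spins of different atoms commute,
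\begin{equation}
W-W_P=\sum_i(\vec s_i-\vec p_i)\cdot\vec b_i ,
\end{equation}
with $\vec b_i=\frac12\sum_jC_{ij}(\vec s_j+\vec p_j)$. The components of $\vec b_i$ are Hermitian, and they commute with the spin of atom $i$ because $C_{ii}=0$.

Take a normalized $N$-atom state $\psi$, and for any vector operator write $\|\vec b\,\psi\|^2=\sum_a\|b^a\psi\|^2$. We have $\vec s_i-\vec p_i=Q_i\vec s_i+P_i\vec s_iQ_i$ and $\|\vec s_iQ_i\psi\|^2=S(S+1)\|Q_i\psi\|^2$. The Cauchy-Schwarz inequality, applied to each of the two terms, gives
\begin{equation}
\left|\langle(\vec s_i-\vec p_i)\cdot\vec b_i\rangle\right|\leq2\sqrt{S(S+1)}\,\|Q_i\psi\|\,\|\vec b_i\psi\| .
\label{cs}
\end{equation}
We apply Eq.~(\ref{norm}) at each position of the atoms, and use $\|\frac12(\vec s_j+\vec p_j)\psi\|^2\leq S(S+1)$, to get
\begin{equation}
\sum_i\|\vec b_i\psi\|^2\leq\left(16d^2/r_c^3\right)^2S(S+1)N .
\end{equation}
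Since $\sum_iQ_i\leq M$, summing Eq.~(\ref{cs}) over $i$ with a second use of the Cauchy-Schwarz inequality yields
\begin{equation}
\left|\langle W-W_P\rangle\right|\leq2\Lambda\sqrt{N\langle M\rangle}\leq\frac{\Delta}{4}\langle M\rangle+\frac{4\Lambda^2}{\Delta}N .
\label{flip}
\end{equation}

The short range potential does not need to be small. It conserves $s_i^z+s_j^z$, so it commutes with $P_iP_j$, the projector on the largest eigenvalue of that sum. Being non-negative, it satisfies $v\geq P_iP_j\,v\,P_iP_j$. Together with Eq.~(\ref{flip}), this shows that in every state compatible with the cores
\begin{equation}
\langle H_\Omega\rangle\geq\langle H'\rangle-\frac{\Delta}{4}\langle M\rangle-\frac{4\Lambda^2}{\Delta}\langle N\rangle .
\label{compare}
\end{equation}
Here $H'$ is obtained from $H_\Omega$ by deleting every interaction, core included, which involves a flipped atom. It acts on a larger Hilbert space, and describes two independent gases. The unflipped atoms have the Hamiltonian $H_P$. The flipped atoms form an ideal gas with levels $E_\alpha+\nu\hbar(\Omega-\omega_0)$, where $\nu=1,\dots,2S$.

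The partition function of $H'-\mu N-\Delta M/2$ is therefore a product $e^{-G_P/k_BT}\,\Xi$. By the definition of $\Delta$, the levels which enter the ideal gas factor $\Xi$ are at least $E_\alpha+\nu\Delta/2$. Their Boltzmann weights $X$ do not exceed $Y=e^{-\Delta/2k_BT}$. For either statistics, each level adds to $\ln\Xi$ at most $-\ln(1-X)\leq X/(1-Y)$. Summing over $\alpha$ and $\nu$,
\begin{equation}
\ln\Xi\leq\frac{\zeta Y}{(1-Y)^2}=\frac{\zeta}{4\sinh^2(\Delta/4k_BT)} .
\label{xi}
\end{equation}

Finally, the Gibbs variational principle \cite{wehrl} states that ${\rm Tr}\,\varrho\,(O+k_BT\ln\varrho)\geq-k_BT\ln{\rm Tr}\,e^{-O/k_BT}$ for every density matrix $\varrho$ and every Hamiltonian $O$ with a finite partition function. We apply it to the state at time $t$, with $O=H'-\mu N-\Delta M/2$. The evolution conserves $H_\Omega$, $N$ and the von Neumann entropy, so Eq.~(\ref{excess}) has the same value at all times. With Eq.~(\ref{compare}), we obtain
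\begin{equation}
{\cal F}\geq\frac{\Delta}{4}\langle M\rangle_t-\frac{4\Lambda^2}{\Delta}\langle N\rangle-k_BT\ln\Xi .
\end{equation}
Inserting Eq.~(\ref{xi}) proves Eq.~(\ref{main}). At $T=0$ the same steps apply, with $O\geq G_P$ in place of the Gibbs principle.

The constant $\Lambda$ allows for close packed atoms and is very pessimistic. For chromium, with $r_c$ equal to the scattering length of 5.4 nm, $\Lambda/h\approx60$ MHz and Eq.~(\ref{main}) gives no useful number. It establishes saturation for weak dipoles, while Eq.~(\ref{balance}) holds at any strength.

The actual depolarization of the stationary state can be estimated by perturbation theory. Close to threshold, double flips dominate \cite{source}. Their matrix element $-\frac32Sd^2(x+iy)^2/r^5$ integrates along $z$ to $-2Sd^2(x+iy)^2/\rho^4$. It couples the relative ground state, proportional to $e^{-\rho^2/4a_L^2}$ with $a_L=\sqrt{\hbar/m\omega_L}$, to the same state multiplied by $(x+iy)^2/(2\sqrt2a_L^2)$. The resulting 1D coupling has magnitude $g=Sd^2/(\sqrt2a_L^2)$ \cite{note}. For uncorrelated bosons of linear density $n$, with $\mu\ll\hbar\delta\ll\hbar\omega_L$,
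\begin{equation}
\frac{\langle M\rangle}{N}\simeq\int\frac{dk}{2\pi}\frac{n\,g^2}{(2\hbar\delta+\hbar^2k^2/m)^2}=\frac{n\,g^2\sqrt m}{4\hbar(2\hbar\delta)^{3/2}} .
\end{equation}
Here and below we take the values of \cite{source}: $^{52}$Cr, $S=3$ and $\omega_L=2\pi\times120$ kHz. With $n=7$ $\mu$m$^{-1}$ and $\delta=2\pi\times30$ kHz, the estimate is $4\times10^{-5}$.

By Eq.~(\ref{balance}), a steady conversion of Zeeman energy into heat below threshold requires a departure from the ideal tube. To evaluate it, we now use the Fermi Golden Rule for slow bosons in a lattice of harmonic tubes, without tunneling. The tubes have frequencies $\omega_{x,y}$ and oscillator lengths $a_{x,y}$, and the field has an arbitrary direction $\vec u_B$. We take $2\omega_0<\min(\omega_x,\omega_y)$, so that transverse excitation is energetically forbidden in any geometry. In channel $j=1,2$, a pair undergoes $j$ flips and separates along $z$ with relative wave number $\pm k_j$, where $k_j^2=jm\omega_0/\hbar$.

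The part of the Fourier transform of Eq.~(\ref{vdd}) which changes the magnetization is $4\pi d^2(\vec s_1\cdot\vec\kappa)(\vec s_2\cdot\vec\kappa)/\kappa^2$. Averaging it over the ground states of two tubes separated by $\vec R$ gives $d^2\,\vec s_1\cdot A\vec s_2$, with
\begin{equation}
A_{ab}(k,\vec R)=\int\frac{d^2q}{\pi}\,\frac{\kappa_a\kappa_b}{\kappa^2}\,e^{i\vec q\cdot\vec R-(q_x^2a_x^2+q_y^2a_y^2)/2}
\label{tensor}
\end{equation}
and $\vec\kappa=(q_x,q_y,k)$. Let $\vec u_+=\vec u_1+i\vec u_2$, where $(\vec u_1,\vec u_2,\vec u_B)$ is a direct orthonormal basis. The two channels have the amplitudes
\begin{equation}
V_1=S^{3/2}d^2\,\vec u_B\cdot A\vec u_+,\qquad V_2=\tfrac12Sd^2\,\vec u_+\cdot A\vec u_+ .
\end{equation}
For tubes of length $\ell$, a given pair relaxes at the rate $m|V_j|^2/(\hbar^3k_j\ell)$, averaged over the two signs of $k_j$. The sum over $\vec R$ performs this average, because $A(-k,-\vec R)=A(k,\vec R)$. We define $\beta$ as the rate of flips per atom divided by the mean density $n/(2\pi a_xa_y)$. Counting each pair once,
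\begin{equation}
\beta=\frac{\pi a_xa_ym}{\hbar^3}\sum_{\vec R}\sum_{j=1,2}\frac{j\,|V_j(k_j,\vec R)|^2}{k_j}.
\label{rate}
\end{equation}
The term $\vec R=0$ is written for uncorrelated atoms. We neglect the distortion of the waves by $v$, which is of the order of the scattering length over $a_L$, about 0.1 for chromium.

We first consider circular tubes and an axial field. Writing $1/\kappa^2=\int_0^\infty d\tau\,e^{-\tau\kappa^2}$ makes the integral (\ref{tensor}) Gaussian. After a shift of $\tau$ by $a_L^2/2$, the component of $A$ which enters $V_j$ has the modulus
\begin{equation}
k^{2-j}e^{k^2a_L^2/2}\left(\frac R2\right)^j\int_{a_L^2/2}^\infty\frac{d\tau}{\tau^{j+1}}\,e^{-\tau k^2-R^2/4\tau}.
\end{equation}
It vanishes for $R=0$, which is the selection rule of \cite{source}. It does not vanish between different tubes, because the lattice absorbs the angular momentum. Extending the integral to $\tau=0$ adds a term of order $e^{-R^2/2a_L^2}$, negligible here, and gives $2k^2e^{k^2a_L^2/2}K_j(kR)$, where $K_j$ is a modified Bessel function. With $\eta=\omega_0/\omega_L$,
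\begin{multline}
\beta=\beta_0\sum_{\vec R\neq0}\Big[2S^3\eta^{3/2}e^{\eta}K_1^2(k_1R)\\
+S^2(2\eta)^{3/2}e^{2\eta}K_2^2(k_2R)\Big],
\label{floor}
\end{multline}
where $\beta_0=2\pi md^4/(\hbar^3a_L)=1.36\times10^{-20}$ m$^3$ s$^{-1}$.

Even a perfectly aligned lattice thus has a residual rate. For the square lattice of period 266 nm used in \cite{source}, Eq.~(\ref{floor}) gives $4\times10^{-22}$ m$^3$ s$^{-1}$ at $\omega_0=2\pi\times30$ kHz, and $6\times10^{-23}$ m$^3$ s$^{-1}$ at $2\pi\times59$ kHz. Collisions between tubes can therefore account for the size of the measured rate. A closer comparison would need the field of that measurement, which is not quoted. In contrast with the 3D case at low field, the rate \textit{decreases} when $B$ is raised. It also falls as $e^{-2k_1R}$ with the period. Doubling the period at fixed $\omega_L$ gives $3\times10^{-27}$ m$^3$ s$^{-1}$ at $2\pi\times59$ kHz.

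We now tilt the field by an angle $\theta$ and consider collisions within one tube. For $\vec R=0$ the tensor $A$ is diagonal. In a circular tube its trace is $2/a_L^2$, and $A_{zz}=2f(\sigma)/a_L^2$, with $\sigma=k^2a_L^2/2$ and
\begin{equation}
f(\sigma)=\int_0^\infty\frac{\sigma\,e^{-\tau}}{\tau+\sigma}\,d\tau .
\end{equation}
This function is known from the elastic DDI in a waveguide \cite{sinha}. It follows that $A_{zz}-A_{xx}=(3f-1)/a_L^2$, and the contribution to Eq.~(\ref{rate}) is
\begin{multline}
\beta_\theta=\frac{\beta_0}{2}\Big\{\frac{S^3\sin^2\theta\cos^2\theta}{\sqrt\eta}\,[3f(\eta/2)-1]^2\\
+\frac{S^2\sin^4\theta}{2\sqrt{2\eta}}\,[3f(\eta)-1]^2\Big\}.
\label{tilt}
\end{multline}
The function $f$ increases from 0 to 1, and equals $1/3$ at $\sigma=0.247$. At $\omega_0=0.494\,\omega_L$, or $2\pi\times59$ kHz, single flips therefore vanish for \textit{every} direction of the field. The sensitivity to a tilt drops from $\theta^2$ to $\theta^4$, with $\beta_\theta=4.4\times10^{-21}\sin^4\theta$ m$^3$ s$^{-1}$.

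A small ellipticity $\epsilon=(\omega_x-\omega_y)/(\omega_x+\omega_y)$ is treated by expanding Eq.~(\ref{tensor}) with $a_{x,y}^2=a_L^2(1\mp\epsilon)$:
\begin{equation}
A_{xx}-A_{yy}=\frac{\epsilon}{a_L^2}\int_0^\infty\frac{\tau^2e^{-\tau}}{\tau+\sigma}\,d\tau=\frac{\epsilon}{a_L^2}\,(1-\sigma+\sigma f).
\end{equation}
For an axial field this opens channel 2, with a rate parameter $1.6\times10^{-20}\,\epsilon^2$ m$^3$ s$^{-1}$ at $\omega_0=0.494\,\omega_L$. Consider this field, a period of 532 nm, $\theta\leq1^\circ$ and $|\epsilon|\leq10^{-3}$. Even if the amplitudes due to tilt and ellipticity add in phase, the total first order rate is below $3\times10^{-26}$ m$^3$ s$^{-1}$. This is four orders of magnitude less than the value measured in \cite{source}.

It was concluded in \cite{source} that strong suppression requires both circular sites and an axial field. Equation (\ref{tensor}) shows that there is an exception. Take any tube with $\omega_x\geq\omega_y$, and a field along $x$, perpendicular to the tube. As $A$ is diagonal, $V_1=0$, and $V_2$ is proportional to
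\begin{equation}
A_{zz}-A_{yy}=\int\frac{d^2q}{\pi}\,\frac{k^2-q_y^2}{q^2+k^2}\,e^{-(q_x^2a_x^2+q_y^2a_y^2)/2}.
\end{equation}
This is negative at $k=0$ and increases strictly with $k$. The fraction in the integrand exceeds $(k^2-q_y^2)/(q_x^2+2k^2)$ whenever $q_y^2\neq k^2$. At $k=1/a_y$ the latter has zero Gaussian average over $q_y$, so $A_{zz}-A_{yy}$ is positive there. Hence $V_2$ has exactly one zero. It lies at $k_2a_y<1$, that is $2\omega_0<\omega_y$, where all channels with transverse excitation are closed.

For every ellipticity there is thus a perpendicular field at which the whole first order rate within the tube vanishes. For a circular tube it is $\omega_0=0.247\,\omega_L$, or 11 mG with the above parameters. Unlike the minima of \cite{control,lecomte}, this zero is produced by the confinement alone. Molecular potentials and a finite collision energy will shift it, and may partly fill it.

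These predictions can be tested in existing lattices, by measuring the heating as a function of $B$ for an axial and for a perpendicular field. Our model leaves out tunneling and the anharmonicity of real sites \cite{anharmonic}, which allow further processes, as well as light scattering and three-body recombination. These effects may set the lifetime once the first order rate is as low as calculated here. Deep and widely spaced tubes would approach the ideal case, where Eq.~(\ref{mixture}) constrains the magnetization of any spin mixture at all times. The perpendicular zero would give access to long-lived gases in the highest Zeeman state with repulsive DDIs along the tube.

\end{document}
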